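\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{mathrsfs}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Reg}{\mathfrak{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ffi}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\oc}{\overline{c}}
\newcommand{\uc}{\underline{c}}
\newcommand{\ou}{\overline{u}}
\newcommand{\uu}{\underline{u}}

\title[Stability of nonlocal curvature flows: a short proof]{A short proof of the stability theorem for nonlocal curvature flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

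\begin{abstract}
We give a short proof of the theorem of Cesaroni, De Luca, Novaga and Ponsiglione that convergence of nonlocal curvatures implies convergence of their level set flows. The proof rests on one domain of dependence estimate, derived directly from the definition of viscosity subsolution, and uses the comparison principle only for the limit equation. No equicontinuity is needed, and the approximating curvatures need not be symmetric or uniformly continuous.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Many interfaces move with a velocity that depends on their whole shape, as happens in dislocation dynamics \cite{dlfm} and in the fractional mean curvature flow \cite{i}. The level set method \cite{OS,ES,CGG} continues such motions past their singularities. Chambolle, Morini and Ponsiglione \cite{cmp} developed it for any curvature $\HH(x,E)$ that is monotone, translation invariant and continuous. In their theory the moving sets are the superlevels of a viscosity solution of
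\begin{equation}\label{eq}
\begin{cases}
\partial_t u(x,t)+|\D u(x,t)|\,\HH\big(x,\{u(\cdot,t)\ge u(x,t)\}\big)=0,\\
u(\cdot,0)=u_0,
\end{cases}
\end{equation}
where $u_0$ is continuous and constant outside a compact set.

It is natural to ask how the solution depends on $\HH$. For particular families of nonlocal curvatures with a local limit, convergence of the flows is studied in \cite{dlfm,i,cp}. The general answer is due to Cesaroni, De Luca, Novaga and Ponsiglione \cite[Theorem 3.2]{cdnp}: if $\HH^n\to\HH^\infty$, then the corresponding solutions converge locally uniformly. Their method has since been applied to other kernels \cite{cgl}.

The proof in \cite{cdnp} goes by compactness. Comparison with smooth supersolutions gives barriers made of expanding and of shrinking balls. The expanding balls confine the solutions. The comparison principle for each $\HH^n$ gives a modulus of continuity in space, which the shrinking balls and a symmetry assumption turn into a modulus in time. One then applies the Ascoli--Arzel\`a theorem and passes to the limit in the equation, with a second contact argument for test functions whose gradient vanishes.

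Here we replace the barriers, the two moduli and the second contact argument by one inequality. Every subsolution satisfies
\[
u(x,t)\le\max_{|y-x|\le R}u(y,s)\qquad\text{if }0\le t-s<G(R),
\]
where $G(R)$ is an explicit lower bound for the lifetime of a ball of radius $R$. We prove this in Section \ref{sec:level} (Lemma \ref{lem}) with a single test function. In Section \ref{sec:conv} we apply it three times. Iterated with $R=1$, it bounds and confines the solutions. With $s=0$ and $R\to0$, it gives the initial datum of their half-relaxed limits. With $s>0$ and $R\to0$, it gives the viscosity condition at points of vanishing gradient. Only the noncritical case of the equation remains, and it follows from the convergence of the curvatures.

The result, Theorem \ref{main}, contains \cite[Theorem 3.2]{cdnp} and needs none of the three conditions (S), (C') and (UB) imposed there on the $\HH^n$. The only result on the flows that we quote is the comparison principle of \cite{cmp} for one fixed curvature. It is the source of the uniqueness of the limit flow, and it is used in \cite{cdnp} as well.

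The tools are classical. Half-relaxed limits are due to Barles and Perthame \cite{bp}; see also \cite[Section 6]{cil}. Flat radial test functions come from Ishii and Souganidis \cite{is}. Lemma \ref{lem} is a form of the comparison with shrinking balls in \cite[Lemma 2.19]{cmp} and \cite[Lemma 2.7]{cdnp}. The idea that geometric equations need very little testing at critical points goes back to Barles and Georgelin \cite{bg}, and our treatment of noncritical levels is the standard one, also followed in \cite{cdnp}. The simplification lies in deriving everything else from Lemma \ref{lem}.

\section{The level set equation}\label{sec:level}

We recall the setting of \cite{cmp,cdnp} and then prove the basic estimate.

\subsection{Nonlocal curvatures}

Fix an integer $\ell\ge2$ and $\beta\in[0,1]$. We denote by $\Reg$ the family of closures of open subsets of $\R^d$ with compact boundary of class $C^{\ell,\beta}$. We write $E_n\to E$ in $\Reg$ if $E_n=\Phi_n(E)$ for diffeomorphisms $\Phi_n$ tending to the identity in $C^{\ell,\beta}$.

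\begin{definition}
A \emph{nonlocal curvature} is a real function $\HH(x,E)$ of $E\in\Reg$ and $x\in\partial E$ such that:
\begin{itemize}
\item[(M)] $\HH(x,F)\le\HH(x,E)$ whenever $E\subseteq F$ and $x\in\partial E\cap\partial F$;
\item[(T)] $\HH(x+y,E+y)=\HH(x,E)$ for all $y\in\R^d$;
\item[(C)] $\HH(x,E_n)\to\HH(x,E)$ whenever $E_n\to E$ in $\Reg$ and $x\in\partial E\cap\partial E_n$ for all $n$.
\end{itemize}
\end{definition}

The comparison principle requires a uniform version of (C).
\begin{itemize}
\item[(C')] For each $r>0$ there is a modulus of continuity $\omega_r$ such that
\[
|\HH(x,E)-\HH(\Phi(x),\Phi(E))|\le\omega_r(\|\Phi-\mathrm{Id}\|_{C^{\ell,\beta}})
\]
whenever $E\in\Reg$ has interior and exterior tangent balls of radius $r$ at $x\in\partial E$, and $\Phi$ is a $C^{\ell,\beta}$ diffeomorphism of $\R^d$ equal to the identity outside $B_1(x)$.
\end{itemize}

Let $\oc(\rho)$ and $\uc(\rho)$ be the largest and the smallest of the numbers
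\[
\HH(x,\overline B_\rho),\qquad-\HH(x,\R^d\setminus B_\rho),\qquad x\in\partial B_\rho .
\]
Applying (M) and (T) to internally tangent balls, and to their complements, shows that $\oc$ is nonincreasing. With $\oc^+:=\max\{\oc,0\}$, we set
\begin{equation}\label{defG}
g(\rho):=\frac1{1+\oc^+(\rho)},\qquad G(R):=\int_0^Rg(\rho)\ud\rho .
\end{equation}
The function $g$ is nondecreasing, with $0<g\le1$ and $g\,\oc<1$.

\subsection{Viscosity solutions}

A function of $(x,t)$ is called \emph{constant outside a compact set} if, on each bounded time interval, it depends only on $t$ when $|x|$ is large enough.

Let $\F$ consist of the functions $f\in C^\infty([0,+\infty))$ with $f(0)=f'(0)=f''(0)=0$, with $f''(r)>0$ for small $r>0$, which are constant for large $r$ and satisfy $f'(r)\oc(r)\to0$ as $r\to0^+$. Since $\oc$ is bounded from below near $0$, the last condition is equivalent to
\begin{equation}\label{flat}
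f'(r)=o(g(r))\qquad\text{as }r\to0^+ .
\end{equation}

A \emph{test function} is a function $\ffi\in C^\infty(\R^d\times A)\cap C(\R^d\times\overline A)$, constant outside a compact set, where $A\subset(0,+\infty)$ is a bounded open interval. It is \emph{admissible} at $\hat z=(\hat x,\hat t)\in\R^d\times A$ if either $\D\ffi(\hat z)\ne0$, or
\begin{equation}\label{adm}
|\ffi(x,t)-\ffi(\hat z)-\ffi_t(\hat z)(t-\hat t)|\le f(|x-\hat x|)+\omega(|t-\hat t|)\qquad\text{on }\R^d\times A
\end{equation}
for some $f\in\F$ and some $\omega\in C^\infty([0,+\infty))$, positive on $(0,+\infty)$, with $\omega(0)=\omega'(0)=0$.

\begin{definition}\label{defvisc}
An upper semicontinuous function $u:\R^d\times[0,+\infty)\to\R$, constant outside a compact set, is a \emph{subsolution} for $\HH$ if the following holds whenever a test function $\ffi$ is admissible at $z=(x,t)$ and $u-\ffi$ attains its maximum at $z$:
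\begin{itemize}
\item[(i)] if $\D\ffi(z)=0$, then $\ffi_t(z)\le0$;
\item[(ii)] if the level $\{\ffi(\cdot,t)=\ffi(z)\}$ is \emph{noncritical}, that is, $\D\ffi(\cdot,t)\neq0$ on it, then
\[
\ffi_t(z)+|\D\ffi(z)|\,\HH\big(x,\{\ffi(\cdot,t)\ge\ffi(z)\}\big)\le0 .
\]
\end{itemize}
\emph{Supersolutions} are defined in the same way, with lower semicontinuity, minima, and the two conclusions reversed. A function $u$ is a \emph{viscosity solution} of \eqref{eq} if its upper envelope $u^*$ is a subsolution, its lower envelope $u_*$ is a supersolution, and $u^*(\cdot,0)\le u_0\le u_*(\cdot,0)$.
\end{definition}

\begin{remark}\label{dual}
The formula $\widehat\HH(x,E):=-\HH(x,\R^d\setminus\operatorname{int}E)$ defines a nonlocal curvature with the same $\oc$, and hence the same $G$ and $\F$. Changing the sign of the test functions shows that $v$ is a supersolution for $\HH$ if and only if $-v$ is a subsolution for $\widehat\HH$. It is therefore enough to study subsolutions. The symmetry condition (S) of \cite{cdnp} is the identity $\widehat\HH=\HH$, which we do not assume.
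\end{remark}

\subsection{Comparison and domain of dependence}

The following is the second order comparison principle of \cite[Section 3]{cmp}, applied on each bounded time interval.

\begin{theorem}[Chambolle, Morini and Ponsiglione]\label{CP}
Let $\HH$ be a nonlocal curvature satisfying \emph{(C')}, with $\uc$ bounded from below. If $u$ is a subsolution, $v$ is a supersolution and $u(\cdot,0)\le v(\cdot,0)$, then $u\le v$ in $\R^d\times[0,+\infty)$.
\end{theorem}

\begin{remark}\label{auto}
The lower bound on $\uc$ always holds. Let $B'$ be the open unit ball externally tangent to $B_\rho$ at $x$. Then $\overline B_\rho\subset\R^d\setminus B'$ and $\overline{B'}\subset\R^d\setminus B_\rho$, so (M) and (T) give
\[
\HH(x,\overline B_\rho)\ge\HH(x,\R^d\setminus B')\ge-\oc(1),\qquad
-\HH(x,\R^d\setminus B_\rho)\ge-\HH(x,\overline{B'})\ge-\oc(1).
\]
Thus $\uc(\rho)\ge-\oc(1)$ for every $\rho>0$.
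\end{remark}

The next lemma uses neither (C') nor Theorem \ref{CP}.

\begin{lemma}[Domain of dependence]\label{lem}
Let $u$ be a subsolution for a nonlocal curvature $\HH$. If $R>0$ and $0\le s\le t<s+G(R)$, then
\[
u(x,t)\le\max_{\overline B_R(x)}u(\cdot,s)\qquad\text{for all }x\in\R^d .
\]
\end{lemma}

\begin{proof}
Call $m$ the maximum, and suppose that $u(x,t)>m$, so that $t>s$.

We first smooth out $G$. Take $\e\in(0,R)$ with $G(R-\e)>t-s$. Let $\zeta\in C^\infty(\R)$ be nondecreasing, with $\zeta=0$ on $(-\infty,0]$, $\zeta''>0$ on $(0,\e/2)$ and $\zeta=1$ on $[\e,+\infty)$. Set
\begin{equation}\label{deff}
f(r):=\int_0^R\zeta(r-\rho)\,g(\rho)\ud\rho .
\end{equation}
Then $f$ is smooth and nondecreasing on $\R$, vanishes for $r\le0$, and is constant for $r\ge R+\e$. Moreover $f''>0$ on $(0,\e/2)$ and $f(R)\ge G(R-\e)>t-s$. Since $g$ is positive and nondecreasing,
\begin{equation}\label{fprime}
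0<f'(r)=\int_0^r\zeta'(r-\rho)\,g(\rho)\ud\rho\le\zeta(r)\,g(r)\qquad\text{for }0<r<R .
\end{equation}
Hence $f\in\F$ by \eqref{flat}, and $f'\,\oc<1$ on $(0,R)$. As $f$ vanishes to infinite order at $0$, the function $f(|\cdot|)$ is smooth on $\R^d$.

Let $A:=(s,s+f(R))$. Choose $\theta\in C^\infty(\R)$ with $\theta'>0$ and
\[
\theta(0)=m,\qquad\theta(t-s)<u(x,t),\qquad\theta(f(R))>\max_{\R^d\times\overline A}u ,
\]
and consider the test function
\[
\ffi(y,\tau):=\theta\big(f(|y-x|)+\tau-s\big),\qquad(y,\tau)\in\R^d\times\overline A .
\]
The difference $u-\ffi$ is positive at $(x,t)$. It is negative if $|y-x|\ge R$ or $\tau=s+f(R)$, and nonpositive if $|y-x|\le R$ and $\tau=s$. So it attains its maximum at a point $z=(y,\tau)$ with $\rho:=|y-x|<R$ and $\tau\in A$. Note that $\ffi_t(z)>0$.

If $\rho=0$, then $\D\ffi(z)=0$. By Taylor's formula for $\theta$, inequality \eqref{adm} holds at $z$ with $Cf$ in place of $f$ and $\omega(r)=Cr^2$, for $C$ large. This contradicts (i).

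If $\rho>0$, then by \eqref{fprime} the level of $\ffi(\cdot,\tau)$ through $y$ is the sphere $\partial B_\rho(x)$, and it is noncritical. Since $|\D\ffi(z)|=f'(\rho)\ffi_t(z)$, condition (ii) gives
\[
0\ge1+f'(\rho)\,\HH\big(y,\R^d\setminus B_\rho(x)\big)\ge1-f'(\rho)\,\oc(\rho)>0,
\]
again a contradiction.
\end{proof}

\section{Convergence of the flows}\label{sec:conv}

We use the notion of convergence introduced in \cite[Definition 3.1]{cdnp}.

\begin{definition}\label{defconv}
Given nonlocal curvatures $\HH^n$ and $\HH^\infty$, we write $\HH^n\to\HH^\infty$ if $\HH^n(x,E_n)\to\HH^\infty(x,E)$ whenever $E_n\to E$ in $\Reg$ and $x\in\partial E\cap\partial E_n$ for all $n$.
\end{definition}

One may pass to subsequences and let the point move. Indeed, let $n_k\uparrow\infty$, $E_k\to E$ in $\Reg$ and $\partial E_k\ni x_k\to x\in\partial E$. Applying the definition to the sets $E_k+x-x_k$, with $E$ at the missing indices, we get from (T)
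\begin{equation}\label{conv}
\HH^{n_k}(x_k,E_k)\to\HH^\infty(x,E).
\end{equation}
In particular $\HH^n(\cdot,E)\to\HH^\infty(\cdot,E)$ uniformly on the compact set $\partial E$. Attaching an index to the quantities associated with each curvature, we deduce that $\oc_n\to\oc_\infty$ pointwise. By dominated convergence,
\begin{equation}\label{convG}
G_n(R)\to G_\infty(R)>0\qquad\text{for every }R>0 .
\end{equation}

\begin{theorem}\label{main}
Let $\HH^n\to\HH^\infty$ be nonlocal curvatures, and assume that $\HH^\infty$ satisfies \emph{(C')}. Let $u_0\in C(\R^d)$ be equal to a constant $C_0$ outside $B_{R_0}$, and let $u^n$ be a viscosity solution of \eqref{eq} with $\HH=\HH^n$. Then \eqref{eq} with $\HH=\HH^\infty$ has a unique viscosity solution $u^\infty$, and $u^n\to u^\infty$ uniformly on $\R^d\times[0,T]$ for every $T>0$.
\end{theorem}

\begin{proof}
By \eqref{convG} we can fix $\delta$ with $0<\delta<\inf_nG_n(1)$. Let $j\ge1$ be an integer and $0\le t\le j\delta$. Split $[0,t]$ into $j$ equal parts. On each of them apply Lemma \ref{lem} with $R=1$ to $(u^n)^*$ and, by Remark \ref{dual}, to $-(u^n)_*$. This gives
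\begin{equation}\label{confine}
\min_{\overline B_j(x)}u_0\le u^n(x,t)\le\max_{\overline B_j(x)}u_0 .
\end{equation}
Thus the $u^n$ are uniformly bounded, and they equal $C_0$ for $|x|\ge R_0+j$ and $t\le j\delta$. The half-relaxed limits
\[
\ou(z):=\limsup_{n\to\infty,\ z'\to z}u^n(z'),\qquad\uu(z):=\liminf_{n\to\infty,\ z'\to z}u^n(z')
\]
are therefore finite and constant outside a compact set. They are upper and lower semicontinuous, respectively. We show that $\ou$ is a subsolution for $\HH^\infty$ with $\ou(\cdot,0)\le u_0$. Put $v^n:=(u^n)^*$, and note that $\ou$ is also the upper half-relaxed limit of the $v^n$.

\smallskip
\emph{Step 1: the initial datum.}
Given $(x,t)$, take $n_k\uparrow\infty$ and $(x_k,t_k)\to(x,t)$ such that $v^{n_k}(x_k,t_k)\to\ou(x,t)$. Let $R>0$, and suppose that either $s=t=0$ or $0\le s<t<s+G_\infty(R)$. For large $k$, \eqref{convG} gives $0\le t_k-s<G_{n_k}(R)$, so by Lemma \ref{lem}
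\[
v^{n_k}(x_k,t_k)\le\max_{\overline B_R(x_k)}v^{n_k}(\cdot,s).
\]
In the first case we obtain $\ou(x,0)\le\max_{\overline B_R(x)}u_0$, and letting $R\to0$ yields $\ou(\cdot,0)\le u_0$. In the second case we obtain
\begin{equation}\label{limdep}
\ou(x,t)\le\max_{\overline B_R(x)}\ou(\cdot,s)\qquad\text{for }0\le s<t<s+G_\infty(R).
\end{equation}

In the next two steps, $\ffi$ is a test function on $\R^d\times\overline A$, admissible at $\hat z=(\hat x,\hat t)$ for $\HH^\infty$, and $\ou-\ffi$ attains its maximum at $\hat z$.

\smallskip
\emph{Step 2: condition \emph{(i)}.}
Assume that $\D\ffi(\hat z)=0$, and let $f,\omega$ be as in \eqref{adm}. For small $R>0$ put $h:=G_\infty(R)/2$. By \eqref{limdep} there is $y\in\overline B_R(\hat x)$ with
\[
0\le\ou(y,\hat t-h)-\ou(\hat z)\le\ffi(y,\hat t-h)-\ffi(\hat z)\le-h\,\ffi_t(\hat z)+f(R)+\omega(h).
\]
As $R\to0$ we have $\omega(h)=o(h)$, and $f(R)=o(h)$ by integrating \eqref{flat}. Hence $\ffi_t(\hat z)\le0$.

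\smallskip
\emph{Step 3: condition \emph{(ii)}.}
Assume that the level of $\ffi(\cdot,\hat t)$ through $\hat x$ is noncritical. Take a smooth $q\ge0$ on $\R^d$, vanishing only at $\hat x$ and constant outside a compact set, and put
\[
\ffi^k(x,t):=\ffi(x,t)+\tfrac1k\big(q(x)+(t-\hat t)^2\big).
\]
For fixed $k$, the point $\hat z$ is the only maximum point of $\ou-\ffi^k$. By \eqref{confine}, we can choose maximum points of the functions $v^n-\ffi^k$ in a compact set independent of $n$. Along a subsequence realizing $\ou(\hat z)$, every cluster point $z$ of these points satisfies $(\ou-\ffi^k)(z)\ge(\ou-\ffi^k)(\hat z)$, and so equals $\hat z$. We can thus find $n_k\uparrow\infty$ and maximum points $z_k=(x_k,t_k)$ of $v^{n_k}-\ffi^k$ with $z_k\to\hat z$.

The functions $\psi_k:=\ffi^k(\cdot,t_k)-\ffi^k(z_k)$ are constant outside a fixed compact set, and converge uniformly with all their derivatives to $\psi:=\ffi(\cdot,\hat t)-\ffi(\hat z)$. Since $0$ is a regular value of $\psi$, it is a regular value of $\psi_k$ for large $k$, and
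\[
E_k:=\{\psi_k\ge0\}\to E:=\{\psi\ge0\}\qquad\text{in }\Reg .
\]
Indeed, for large $k$, $\psi_k$ and $\psi$ have the same sign outside a thin tubular neighborhood of $\partial E$. Inside it, the implicit function theorem represents $\partial E_k$ as a normal graph over $\partial E$ whose height tends to $0$ in $C^\infty$. Extending this normal displacement with a fixed cutoff gives the required diffeomorphisms.

Condition (ii) for $v^{n_k}$ now reads
\[
\ffi^k_t(z_k)+|\D\ffi^k(z_k)|\,\HH^{n_k}(x_k,E_k)\le0 ,
\]
and \eqref{conv} gives $\ffi_t(\hat z)+|\D\ffi(\hat z)|\,\HH^\infty(\hat x,E)\le0$.

\smallskip
\emph{Step 4: conclusion.}
Since $\widehat{\HH^n}\to\widehat{\HH^\infty}$, Steps 1--3 also apply to $-u^n$. By Remark \ref{dual}, $\uu$ is a supersolution for $\HH^\infty$ with $\uu(\cdot,0)\ge u_0$. Theorem \ref{CP} and Remark \ref{auto} give $\ou\le\uu$, while $\uu\le\ou$ by definition. So $u^\infty:=\ou=\uu$ is a continuous viscosity solution, and it is the only viscosity solution by Theorem \ref{CP}. The equality of the two half-relaxed limits means that $u^n\to u^\infty$ uniformly on compact sets. By \eqref{confine}, the convergence is uniform on $\R^d\times[0,T]$.
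\end{proof}

We close with two comments on the formulation in \cite{cdnp}.

\begin{remark}
In \cite{cdnp} the family $\F$ may be defined with any continuous nonincreasing $\gamma\ge\oc$ in place of $\oc$, which can only reduce the set of admissible test functions. Theorem \ref{main} covers every such choice, even one depending on $n$. To see this, replace $g$ by $1/(1+\gamma^+)$ on $(0,\e)$ in \eqref{deff}, and take $\e$ with $G(R-\e)-\e>t-s$. The modified $g$ is still nondecreasing and does not exceed the original one, so Lemma \ref{lem} holds with the same proof and the same $G$. The equations for the $u^n$ are used only through that lemma and condition (ii), which does not involve $\F$. Finally, $u^\infty$ is a solution for every choice of $\gamma$, and it is the only one, as the theorem shows when applied to a constant sequence.
\end{remark}

\begin{remark}
We have used (M) as it is stated in \cite{cmp,cdnp}, where it also applies to a bounded set contained in an unbounded one. Condition (UB) of \cite{cdnp} asks that $\sup_n\oc_n(\rho)<+\infty$ for $\rho>0$ and $\inf_n\uc_n(\rho)\ge-K\rho$ for $\rho>1$. It then follows from $\HH^n\to\HH^\infty$ and Remark \ref{auto}.

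The same remark shows that the $0$-fractional and Riesz curvatures of \cite{cdnp}, for which $\uc$ is unbounded from below, do not satisfy this mixed case of (M). In our argument the mixed case serves only to check the hypothesis of Theorem \ref{CP}. The proof is therefore unchanged if (M) is required only for pairs of sets that are both bounded or both unbounded, provided that the comparison principle is known for $\HH^\infty$.
\end{remark}

\end{document}
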